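\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mobility edges via a two-point inequality]
{Exact mobility edges for the mosaic unitary almost-Mathieu operator
via a two-point inequality}
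\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum walks, mobility edges, CMV matrices, Aubry duality,
Anderson localization}

\begin{abstract}
We give a short proof of the theorem of Cedzich, Fillman, Li, Ong and Zhou that the
mosaic unitary almost-Mathieu operator has exact mobility edges. Both halves of the
theorem come from one elementary inequality for solutions. Applied to the operator, it
gives Anderson localization at non-resonant phases. Applied to the Aubry dual, it gives
purely absolutely continuous spectrum at every phase. The proof uses no global theory,
almost reducibility or KAM scheme, and it does not involve Lyapunov exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

CMV matrices are the five-diagonal unitary matrices attached to orthogonal polynomials on
the unit circle \cite{Simon}. They also describe quantum walks on the line \cite{CGMV},
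where the spectral type decides whether a walker stays trapped or escapes. A
\emph{mobility edge} is a point of the circle that separates pure point from absolutely
continuous spectrum. Cedzich, Fillman, Li, Ong and Zhou \cite{CFLOZ} located such edges
exactly for a mosaic version of the unitary almost-Mathieu operator (UAMO) of \cite{CFO}.

Their proof computes the Lyapunov exponent by Avila's global theory \cite{Avila} and then
treats the two sides of the edge separately. For localization, it adapts Jitomirskaya's
method \cite{J99} to Green's functions of truncated CMV matrices; Yang \cite{Yang} did
this for the UAMO. For absolute continuity, it combines Avila's almost reducibility
theorem with the KAM estimates of \cite{LDZ}. The recent work \cite{YLZ} on other quantum
walks also relies on almost reducibility. The hard point is that absolute continuity is
asserted for \emph{every} phase. For the almost-Mathieu operator, duality turns
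localization into absolute continuity for almost every phase \cite{GJLS,J99}, whereas the
proofs for all phases \cite{AJ,AvilaAC} go through almost reducibility.

In this paper we derive both halves from the inequality
\[
|u_0|\,|u_n|\le e^{-c|n|}\max_{|l|\le 2|n|}|u_l|^2 .
\]
It holds for all solutions of the supercritical UAMO equation, as long as the phase avoids
a set of measure exponentially small in $|n|$. The argument has three steps.

First, eliminating the constant coins turns the mosaic equation into a UAMO equation whose
coupling depends on the energy. This equation is supercritical on one side of the edge,
and its dual is supercritical on the other. Such eliminations are known for self-adjoint
mosaic models \cite{Liu,Hu}, and the duality of the UAMO is due to \cite{CFO}. For duals
of self-adjoint mosaic models, see \cite{HSW}.

Second, we prove the inequality. The main idea, Lagrange interpolation at two pieces of an
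orbit and their mirror images, is Jitomirskaya's \cite{J99}. We interpolate the transfer
matrix itself, whose reflection symmetry is just transposition. An inequality for
$2\times2$ matrices replaces the Green's function; a similar device for the trace appears
in \cite[Lemma~3.1]{GJ}. Choosing the length of the transfer matrix as in Pliss's lemma
\cite{Pliss} makes the estimate uniform in the energy and removes the need for a Lyapunov
exponent.

Third, we sum the inequality over the eigenfunctions of the dual operator. This shows that
its off-diagonal spectral measures decay exponentially on average, a property proved for
the almost-Mathieu operator in \cite{JK}. These averages are the Fourier coefficients, in
the phase, of the spectral measure of the original operator. Its Fourier series therefore
converges in total variation, and this reaches every phase. We are not aware of an earlier
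use of this observation.

The only spectral results we need are Schnol's theorem and the fact that bounded solutions
imply absolute continuity. From number theory we quote the inequalities of Koksma and
Erd\H{o}s--Tur\'an.

Section~\ref{sec:results} states the theorem. Section~\ref{sec:symm} carries out the
elimination, and Section~\ref{sec:cocycle} introduces the transfer matrices. The two
halves of the theorem are proved in Sections~\ref{sec:loc} and~\ref{sec:ac}.
Appendix~\ref{app:interp} proves an interpolation lemma. Appendix~\ref{app:res}, which the
proof does not use, concerns the definition of resonance.

\section{Model and Results}\label{sec:results}

\subsection{Generalized extended CMV matrices}
Given $\alpha_j\in\D$ and $\rho_j\in\C$ with $|\alpha_j|^2+|\rho_j|^2=1$, put
\[
\Theta_j=\begin{bmatrix}\overline{\alpha_j}&\rho_j\\ \overline{\rho_j}&-\alpha_j\end{bmatrix},
\qquad \mathcal L=\bigoplus_{j\text{ even}}\Theta_j,
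\qquad \mathcal M=\bigoplus_{j\text{ odd}}\Theta_j,
\]
where $\Theta_j$ acts on $\ell^2(\{j,j+1\})$. The unitary $\CE=\mathcal{LM}$ on
$\ell^2(\Z)$ is a \emph{generalized extended CMV (GECMV) matrix}. For a sequence
$\xi=(\xi_j)$ in $\partial\D$, we write $\CE^\xi$ for the matrix obtained by replacing
each $\rho_j$ with $\xi_j\rho_j$. A unitary has \emph{Anderson localization} in a set if
its spectrum there is pure point with exponentially decaying eigenfunctions.

\subsection{The mosaic UAMO}
Let $\T=\mathbb R/\Z$, $e(y)=e^{2\pi iy}$ and $\|y\|_\T=\operatorname{dist}(y,\Z)$. Fix a
Diophantine frequency $\Phi$, so that $\|m\Phi\|_\T\ge\kappa|m|^{-\tau}$ for all $m\ne0$
and some $\kappa>0$, $\tau>1$. Then $\omega:=2\Phi$ is Diophantine with the same $\tau$.
For $\lambda_1,\lambda_2\in(0,1)$ and $\lambda_i'=\sqrt{1-\lambda_i^2}$, the \emph{mosaic
UAMO} $\CE(\theta)$ with phase $\theta\in\T$ has the coefficients
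\begin{equation}\label{eq:model}
\begin{aligned}
\alpha_{4n-1}&=\lambda_2\sin2\pi(\theta+n\omega),
 &\alpha_{4n+1}&=0, &\alpha_{2n}&=\lambda_1',\\
\rho_{4n-1}&=\lambda_2\cos2\pi(\theta+n\omega)-i\lambda_2',\quad
 &\rho_{4n+1}&=-i,\quad &\rho_{2n}&=\lambda_1 .
\end{aligned}
\end{equation}

\begin{definition}\label{def:nonres}
The phase $\theta$ is \emph{non-resonant} if, for each $\varepsilon>0$, we have
$\|2\theta-\frac12+m\omega\|_\T\ge e^{-\varepsilon|m|}$ for all but finitely many
$m\in\Z$.
\end{definition}

Almost every phase is non-resonant, by the Borel--Cantelli lemma.

\begin{theorem}[{\cite[Theorem 2.5]{CFLOZ}}]\label{thm:main}
Assume $\lambda_1^2/\lambda_1'<2\lambda_2/\lambda_2'$, and define $t_0\in(0,\pi/2)$ by
$\cos t_0=\lambda_1^2\lambda_2'/(2\lambda_1'\lambda_2)$. For every $\xi$, the following
hold.
\begin{enumerate}
\item[(a)] For every $\theta$, the spectrum of $\CE^\xi(\theta)$ is purely absolutely
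continuous in
\[ I_\ac=\{e^{it}:|\cos t|<\cos t_0\}. \]
\item[(b)] For every non-resonant $\theta$, $\CE^\xi(\theta)$ has Anderson localization in
\[ I_\pp=\{e^{it}:|\cos t|>\cos t_0\}. \]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this statement with the arXiv version of \cite{CFLOZ}.
\begin{enumerate}
\item The endpoints of the arcs are misprinted in Theorem~2.5 there. We use the arcs
determined by Corollary~5.5 there.
\item Definition~6.2 there requires $|\sin2\pi(\theta+m\Phi)|\ge\exp(-|m|^{1/(2\tau)})$
for all large $|m|$. The proof is run after the substitution $\theta\mapsto\theta+\frac14$
(see Lemma~6.12 there), so for the coefficients \eqref{eq:model} the sine should be a
cosine. Appendix~\ref{app:res} shows that this correction is necessary. Since
$|\cos2\pi(\theta+m\Phi)|=|\sin\pi(2\theta-\frac12+m\omega)|$, every phase that satisfies
the corrected condition is non-resonant in our sense. Definition~\ref{def:nonres} is
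essentially the condition of \cite{Yang}, with the phases $2\theta-\frac12\in\omega\Z+\Z$
allowed as well.
\item The formula for the Lyapunov exponent and the exact decay rate of the eigenfunctions
are separate theorems of \cite{CFLOZ}. We neither use nor reprove them.
\end{enumerate}
\end{remark}

\section{Gauge, Duality and Reflection}\label{sec:symm}

\subsection{Gauge transformation}
Choose $\chi_j\in\partial\D$ with $\chi_{j+1}=\overline{\xi_j}\chi_j$, and let
$D=\operatorname{diag}(\chi_j)$. Conjugation by $D$ multiplies the entry $\xi_j\rho_j$ of
the $j$th block by $\overline{\chi_j}\chi_{j+1}=\overline{\xi_j}$. Hence
$D^*\CE^\xi D=\CE$, which is the gauge equivalence of \cite{CGMV,CFLOZ}. It preserves the
spectral type and the moduli of solutions. So we drop $\xi$, and from now on we take
$\rho_{4n+1}=1$ in \eqref{eq:model}.

\subsection{Elimination and duality}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. A \emph{coupling} is a real pair
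$(a,a')$ with $a>0$ and $a^2+a'^2=1$; we allow either sign of $a'$. For a unitary $U$ on
$\ell^2(\Z)$, define operators on $\ell^2(\Z;\C^2)$ by
\begin{align*}
Q_{a,a'}(U)&=a(\Re U)\sigma_1+a'\sigma_2+a(\Im U)\sigma_3,\\
S_{a,a'}(U)&=a(\Re U)\sigma_1-a(\Im U)\sigma_2-a'\sigma_3
=\begin{bmatrix}-a'&aU\\ aU^*&a'\end{bmatrix}.
\end{align*}
For two unitaries $X,Y$ on $\ell^2(\Z)$, define an operator on $\ell^2(\Z;\C^4)$ by
\[
W(X,Y)=\begin{bmatrix}-\lambda_1'\sigma_3&\lambda_1K\\
\lambda_1K^*&-\lambda_1'\sigma_3\end{bmatrix}
\begin{bmatrix}Q_{\lambda_2,\lambda_2'}(X)&0\\0&\sigma_1\end{bmatrix},
\qquad K=\begin{bmatrix}0&Y\\1&0\end{bmatrix}.
\]
Both factors are self-adjoint involutions, so $W(X,Y)$ is unitary.

Let $(Th)_n=h_{n-1}$ and $(V_\theta h)_n=e(\theta+n\omega)h_n$. Group a sequence $\psi$
into cells $\Psi_n=(u_n,v_n)$, where $u_n=(\psi_{4n-1},\psi_{4n})$ and
$v_n=(\psi_{4n+1},\psi_{4n+2})$. Then $\mathcal L$ and $\mathcal M$ are the two factors of
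$W(V_\theta,T)$. Thus we have the operator and its \emph{dual},
\[
\CE(\theta)=W(V_\theta,T),\qquad \widehat\CE(x):=W(T,V_x^*).
\]
Both are band matrices, so they act on arbitrary sequences.

For $z=e^{it}$, put
\[
d=1+\lambda_1'^2z^2,\qquad \lambda_z=\frac{\lambda_1^2}{|d|},\qquad
\lambda_z'=\frac{2\lambda_1'\cos t}{|d|},\qquad w_z=\frac{z^2|d|}{d}.
\]
Since $|d|^2=\lambda_1^4+4\lambda_1'^2\cos^2t$, the pair $(\lambda_z,\lambda_z')$ is a
coupling. Moreover $|\lambda_z'|/\lambda_z=(\lambda_2'/\lambda_2)\,|\cos t|/\cos t_0$, so
\begin{equation}\label{eq:edge}
\lambda_z<\lambda_2\ \text{ on }I_\pp,\qquad \lambda_z>\lambda_2\ \text{ on }I_\ac .
\end{equation}

\begin{lemma}\label{lem:elim}
Let $(X,Y)$ be $(V_\theta,T)$ or $(T,V_x^*)$. A sequence $\Psi=(u,v)$ solves
$W(X,Y)\Psi=z\Psi$ if and only if
\begin{equation}\label{eq:elim}
v=\frac{z\lambda_1}{d}(\sigma_1+z\lambda_1'\sigma_3)K^*u
\qquad\text{and}\qquad
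Q_{\lambda_2,\lambda_2'}(X)u=w_zS_{\lambda_z,\lambda_z'}(Y)u .
\end{equation}
\end{lemma}

\begin{proof}
After multiplication by the first factor of $W$, the equation reads
\[
Q_{\lambda_2,\lambda_2'}(X)u=z(\lambda_1Kv-\lambda_1'\sigma_3u),\qquad
(\sigma_1+z\lambda_1'\sigma_3)v=z\lambda_1K^*u .
\]
As $(\sigma_1+z\lambda_1'\sigma_3)^2=d\ne0$, the second equation is the formula for $v$.
Insert it into the first, and use $K\sigma_1K^*=S_{1,0}(Y)$, $K\sigma_3K^*=-\sigma_3$ and
$d+\lambda_1^2z^2=1+z^2$. The right side becomes
\[
\frac{z^2}{d}\bigl(\lambda_1^2S_{1,0}(Y)-\lambda_1'(z+z^{-1})\sigma_3\bigr)u
=w_zS_{\lambda_z,\lambda_z'}(Y)u. \qedhere
\]
\end{proof}

We are led to the \emph{UAMO equation}
\begin{equation}\label{eq:U}
Q_{b,b'}(V_\theta)u=w\,S_{a,a'}(T)u,
\end{equation}
whose \emph{parameters} are two couplings $(a,a')$, $(b,b')$ and a number
$w\in\partial\D$. We call it \emph{supercritical} if $a<b$. For $\CE(\theta)$, the second
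equation in \eqref{eq:elim} is \eqref{eq:U} with
\begin{equation}\label{eq:direct}
(a,a',b,b',w)=(\lambda_z,\lambda_z',\lambda_2,\lambda_2',w_z).
\end{equation}

For the dual, let $R=(1-i\sigma_1)/\sqrt2$. Conjugation by this unitary fixes $\sigma_1$,
sends $\sigma_2$ to $\sigma_3$, and sends $\sigma_3$ to $-\sigma_2$. Hence
$RQ_{a,a'}(U)R^*=S_{a,-a'}(U)$ and $RS_{a,a'}(U^*)R^*=Q_{a,a'}(U)$. So if
$\widehat\CE(x)\Psi=z\Psi$, then $Ru$ solves \eqref{eq:U} at the phase $x$ with
\begin{equation}\label{eq:dual}
(a,a',b,b',w)=(\lambda_2,-\lambda_2',\lambda_z,\lambda_z',\overline{w_z}).
\end{equation}
In this case $K$ acts pointwise, so $|\Psi_n|\le C|u_n|$ with $C=C(\lambda_1)$. By
\eqref{eq:edge}, \emph{the parameters \eqref{eq:direct} are supercritical on $I_\pp$, and
the parameters \eqref{eq:dual} are supercritical on $I_\ac$.}

\subsection{Reflection}
\begin{lemma}\label{lem:refl}
If $u$ solves \eqref{eq:U} at the phase $\frac12-\theta$, then
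$n\mapsto(-1)^n\sigma_1u_{-n}$ solves it at the phase $\theta$.
\end{lemma}

\begin{proof}
The involution $h_n\mapsto(-1)^nh_{-n}$ conjugates $V_{1/2-\theta}$ to $-V_\theta^*$ and
$T$ to $-T^*$. By their definitions, $Q(-U^*)=-\sigma_1Q(U)\sigma_1$ and
$S(-U^*)=-\sigma_1S(U)\sigma_1$.
\end{proof}

\section{Transfer Matrices}\label{sec:cocycle}

Fix parameters in \eqref{eq:U}, write $\theta_n=\theta+n\omega$, and put
\[
B=\frac1a\begin{bmatrix}\overline w&-a'\\-a'&w\end{bmatrix},\qquad
A(\theta)=\frac{2B\,(1-b\sin(2\pi\theta)\,\sigma_1)}{1+|b'|},\qquad
q(\theta)=\frac{2(b\cos2\pi\theta-ib')}{1+|b'|}.
\]
Note that $\det B=1$, so $\|B^{-1}\|=\|B\|$. The normalization is chosen so that
\begin{equation}\label{eq:q}
|q(\theta)|=|1-\zeta e(\theta)|\,|1+\zeta e(\theta)|,\qquad
\zeta=\frac{ib}{1+|b'|}\in\overline\D .
\end{equation}
Indeed, both sides have square $4(1-b^2\sin^22\pi\theta)/(1+|b'|)^2$. Below, $\adj$
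denotes the adjugate of a $2\times2$ matrix.

\begin{lemma}\label{lem:transfer}
Let $u$ solve \eqref{eq:U}. Put $y=Q_{b,b'}(V_\theta)u$ and $f_n=(u_n^+,y_n^+)^\top$,
where $\pm$ label the two components. Then
\begin{gather}
q(\theta_n)f_{n+1}=A(\theta_n)f_n,\qquad
\overline{q(\theta_n)}f_n=\adj A(\theta_n)\,f_{n+1},\label{eq:rec}\\
|f_n|\le\sqrt2\,|u_n|,\qquad |u_n|\le|f_n|+\|B\|\,|f_{n+1}|.\label{eq:norms}
\end{gather}
In particular, if $q(\theta_n)\ne0$ for all $n$, then $u_0\in\C^2$ determines $u$.
\end{lemma}

\begin{proof}
Let $g_n=(y_n^-,u_n^-)^\top$, $\alpha=b\sin2\pi\theta_n$ and
$\rho=b\cos2\pi\theta_n-ib'$. The unitary involution
$\left[\begin{smallmatrix}\alpha&\rho\\ \overline\rho&-\alpha\end{smallmatrix}\right]$
exchanges $u_n$ and $y_n$. Its first row and its second row give, respectively,
\[
\rho\,g_n=(1-\alpha\sigma_1)f_n,\qquad \overline\rho\,f_n=(1+\alpha\sigma_1)g_n .
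\]
The equation $y=wS_{a,a'}(T)u$ says that $y_n^-=w(au_{n+1}^++a'u_n^-)$ and
$y_{n+1}^+=w(au_n^--a'u_{n+1}^+)$. This is equivalent to $f_{n+1}=Bg_n$, and
\eqref{eq:rec} follows. Finally, $|y_n|=|u_n|$ and $g_n=B^{-1}f_{n+1}$ give
\eqref{eq:norms}.
\end{proof}

Let $A_k(\theta)=A(\theta_{k-1})\cdots A(\theta_0)$, with $A_0=1$. It is a trigonometric
polynomial of degree at most $k$. The lower bound in the next lemma is a form of Herman's
estimate \cite{Herman}.

\begin{lemma}\label{lem:cocycle}
For all $k\ge0$ and $\theta\in\T$,
\begin{gather}
M_k:=\max_\T\|A_k\|\ge\Lambda^k,\qquad\text{where }\
\Lambda=\frac{b(1+|a'|)}{a(1+|b'|)},\label{eq:growth}\\
\bigl\|A_k\bigl(\tfrac12-\theta-(k-1)\omega\bigr)\bigr\|\le\|B\|^2\,\|A_k(\theta)\|.
\label{eq:even}
\end{gather}
If $a<b$, then $\Lambda>1$.
\end{lemma}

\begin{proof}
The coefficient of $e(k\theta)$ in $A_k$ is a unimodular multiple of
$\bigl(b\,B\sigma_1/(1+|b'|)\bigr)^k$. The matrix $B\sigma_1$ is Hermitian with
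eigenvalues $(-a'\pm1)/a$. So this coefficient has norm $\Lambda^k$, which proves
\eqref{eq:growth}.

The product $A_k(\theta)B$ alternates between the symmetric matrices $B$ and
$1-b\sin(2\pi\theta_j)\sigma_1$, and it begins and ends with $B$. Transposition reverses
the order of the factors. Since $\sin2\pi(\frac12-y)=\sin2\pi y$, we obtain
$(A_k(\theta)B)^\top=A_k(\frac12-\theta-(k-1)\omega)B$, which proves \eqref{eq:even}. The
last claim holds because $b/(1+\sqrt{1-b^2})$ increases with $b$.
\end{proof}

\section{Localization in the Supercritical Regime}\label{sec:loc}

\subsection{The two-point inequality}
We need two auxiliary lemmas. The first is a standard consequence of equidistribution, and
we prove it in Appendix~\ref{app:interp}.

\begin{lemma}\label{lem:interp}
The following hold as $N\to\infty$, with $o(N)$ depending only on $\omega$.
\begin{enumerate}
\item[(a)] If $|\zeta|\le1$ and $l\le N$, then
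$\prod_{j=0}^{l-1}\max\{|1-\zeta e(j\omega)|,N^{-\tau-1}\}=e^{o(N)}$.
\item[(b)] Let $Z\subset\T$ consist of four orbit segments $\{y+j\omega:0\le j<l\}$, each
of length at most $N$. Suppose that its points are at mutual distances at least $s>0$ and
that $\#Z>2k$. Then every matrix-valued trigonometric polynomial $P$ of degree at most $k$
satisfies
\[ \max_\T\|P\|\le s^{-3}e^{o(N)}\max_Z\|P\|. \]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:matrix}
For $2\times2$ matrices $F,G$ and $f\in\C^2$,
\[
\|FG\|\,|f|\le\|G\|\,|Ff|+\|F\|\,|\adj(G)f| .
\]
\end{lemma}

\begin{proof}
Let $g,h$ be unit vectors with $g\perp f$, so that $|\det(f,g)|=|f|$. By Cramer's rule,
\[
\det(f,g)\,Gh=\det(Gh,g)\,f+\det(f,Gh)\,g,
\]
and $\det(f,Gh)=\det(\adj(G)f,h)$. Apply $F$ and maximize over $h$.
\end{proof}

\begin{prop}\label{prop:two}
Let $\mathcal P$ be a compact set of supercritical parameters. There are $c>0$ and $N_0$
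with the following property. If $|n|=N\ge N_0$ and
\begin{equation}\label{eq:NR}
\|2\theta-\tfrac12+m\omega\|_\T\ge e^{-cN}\qquad\text{whenever }cN\le|m|\le3N,
\end{equation}
then every solution of \eqref{eq:U} with parameters in $\mathcal P$ satisfies
\begin{equation}\label{eq:two}
|u_0|\,|u_n|\le e^{-cN}\max_{|l|\le2N}|u_l|^2 .
\end{equation}
\end{prop}

\begin{proof}
Choose $\gamma,\Gamma>0$ such that $\Lambda\ge e^{2\gamma}$ and
$\max_\T\|A\|\le e^\Gamma$ on $\mathcal P$. Put $c=\gamma\min\{1,\gamma\}/(100\Gamma)$.
Throughout, $N$ is large, and all estimates are uniform in $\theta$ and on $\mathcal P$.

\smallskip
\emph{Step 1: the length.} Let $k$ be a value of $l\in\{0,\dots,N\}$ that maximizes
$e^{-\gamma l}M_l$. Then
\begin{equation}\label{eq:pliss}
M_l\le e^{-\gamma(k-l)}M_k\qquad(0\le l\le k).
\end{equation}
By \eqref{eq:growth},
$e^{\Gamma k}\ge e^{-\gamma k}M_k\ge e^{-\gamma N}M_N\ge e^{\gamma N}$. Hence
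$\gamma N/\Gamma\le k\le N$. In particular, $k\ge100cN$ and $\gamma k\ge100cN$.

\smallskip
\emph{Step 2: a large transfer matrix across $0$ or $n$.} Let
\[
J_0=\Z\cap[-0.9k,-0.6k],\qquad J_n=\Z\cap[n-0.9k,\,n-0.1k].
\]
These sets are disjoint, and their union $J$ has at least $1.1k-2>k$ elements. (The
lopsided choice of $J_0$ avoids small $m$ in \eqref{eq:NR}; compare \cite{JKS}.) Consider
the points
\[
\theta_j\quad\text{and}\quad\theta_j^*=\tfrac12-\theta_j-(k-1)\omega\qquad(j\in J),
\]
which form four orbit segments. For $i,j\in J$, the integer $i+j+k$ lies in one of the
intervals
\[
[-0.8k,-0.2k],\qquad n+[-0.8k,0.3k],\qquad 2n+[-0.8k,0.8k],
\]
so $0.2k\le|i+j+k|\le2.8N$. Thus \eqref{eq:NR} applies to
$\theta_i-\theta_j^*=2\theta-\frac12+(i+j+k-1)\omega$. The remaining differences are of
the form $l\omega$ with $0<|l|\le2N$, and $\omega$ is Diophantine. So all the points are
at mutual distances at least $e^{-cN}$. By Lemma~\ref{lem:interp}(b) and \eqref{eq:even},
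there are $p\in\{0,n\}$ and $j\in J_p$ such that
\begin{equation}\label{eq:large}
\|A_k(\theta_j)\|\ge e^{-3cN-o(N)}M_k .
\end{equation}

\smallskip
\emph{Step 3: the solution is small at $p$.} For $m\in\{p,p+1\}$, write
$A_k(\theta_j)=FG$ with $F=A_{j+k-m}(\theta_m)$ and $G=A_{m-j}(\theta_j)$. Both lengths
are at least $k/20$ and they add up to $k$. So \eqref{eq:pliss} gives
\[
\|F\|,\ \|G\|\le e^{-\gamma k/20}M_k\le e^{-5cN}M_k .
\]
By \eqref{eq:q} and Lemma~\ref{lem:interp}(a), a product of at most $N$ consecutive
factors $|q(\theta_l)|$ is at most $e^{o(N)}$. Iterating \eqref{eq:rec}, we get
\[
|Ff_m|\le e^{o(N)}|f_{j+k}|,\qquad |\adj(G)f_m|\le e^{o(N)}|f_j| .
\]
Lemma~\ref{lem:matrix} and \eqref{eq:large} now yield
$|f_m|\le e^{-2cN+o(N)}(|f_j|+|f_{j+k}|)$. Since $|j|,|j+k|\le2N$, it follows from
\eqref{eq:norms} that $|u_p|\le e^{-cN}\max_{|l|\le2N}|u_l|$. This implies
\eqref{eq:two}.
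\end{proof}

\begin{coro}\label{cor:decay}
Suppose that $a<b$, that $\theta$ is non-resonant, and that $q(\theta_n)\ne0$ for all $n$.
Then every polynomially bounded solution of \eqref{eq:U} decays exponentially.
\end{coro}

\begin{proof}
Definition~\ref{def:nonres} with $\varepsilon=c/3$ gives \eqref{eq:NR} for all large $N$.
If $u\ne0$, then $u_0\ne0$ by Lemma~\ref{lem:transfer}. Divide \eqref{eq:two} by $|u_0|$.
\end{proof}

\subsection{Localization}
For an operator $H$ on $\ell^2(\Z;\C^4)$, we write $[H]_{mn}$ for its $4\times4$ blocks.

\begin{theorem}[Schnol]\label{thm:schnol}
The spectral measures of a unitary band matrix $W$ on $\ell^2(\Z;\C^4)$ are carried by the
set of $z$ for which $W\Psi=z\Psi$ has a nonzero polynomially bounded solution.
\end{theorem}

For CMV matrices this is \cite[Theorem~3.4]{DFLY}. We recall the usual proof, since we
also apply it to $\widehat\CE(x)$. Let $F_{mn}(z)$ be the density of the measure
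$\Delta\mapsto[1_\Delta(W)]_{mn}$ with respect to
$\Delta\mapsto\sum_n(1+n^2)^{-1}\tr[1_\Delta(W)]_{nn}$. For almost every $z$, the matrix
$F(z)$ is positive semidefinite, $WF(z)=zF(z)$, and $\sum_n(1+n^2)^{-1}\tr F_{nn}(z)=1$.
Any nonzero column of $F(z)$ is then a solution of at most linear growth.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $z\in I_\pp$, the parameters \eqref{eq:direct} are supercritical, and $q$ has no zeros
because $\lambda_2'\ne0$. By Corollary~\ref{cor:decay} and Lemma~\ref{lem:elim}, every
polynomially bounded solution of $\CE(\theta)\Psi=z\Psi$ decays exponentially. By
Theorem~\ref{thm:schnol}, the spectral measures on $I_\pp$ are therefore carried by the
countable set of eigenvalues.
\end{proof}

\section{Absolutely Continuous Spectrum in the Subcritical Regime}\label{sec:ac}

Fix an open arc $I$ whose closure lies in $I_\ac$. For $z\in\overline I$, the parameters
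\eqref{eq:dual} form a compact supercritical set, to which we apply
Proposition~\ref{prop:two}.

Call $x\in\T$ \emph{good} if it is non-resonant and $2x-\frac12\notin\omega\Z+\Z$. Almost
every $x$ is good. For good $x$ we have $\cos2\pi(x+n\omega)\ne0$, and hence
$q(x+n\omega)\ne0$, for all $n$. By Corollary~\ref{cor:decay} and
Theorem~\ref{thm:schnol}, \emph{$\widehat\CE(x)$ has Anderson localization in $I$ for
every good $x$.}

Define measures on $\partial\D$ by
\[
\nu_\theta(\Delta)=\tr[1_\Delta(\CE(\theta))]_{00},\qquad
\widehat\nu_m(\Delta)=\int_\T\tr[1_\Delta(\widehat\CE(x))]_{m0}\,dx .
\]

\begin{lemma}\label{lem:fourier}
We have $\sum_m|\widehat\nu_m|(I)<\infty$. For every $\theta\in\T$ and every Borel set
$\Delta\subset I$,
\begin{equation}\label{eq:fourier}
\nu_\theta(\Delta)=\sum_{m\in\Z}e(m\theta)\,\widehat\nu_m(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be good, and let $(\Psi^j)$ be an orthonormal basis of eigenfunctions of
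$\widehat\CE(x)$ for the spectral subspace of $I$. Let $|m|=N\ge N_0$, and let $g$ be a
Borel function with $|g|\le1_I$. If the phase $x$ satisfies \eqref{eq:NR}, then
\eqref{eq:two} and Bessel's inequality give
\[
\bigl|\tr[g(\widehat\CE(x))]_{m0}\bigr|\le\sum_j|\Psi^j_0|\,|\Psi^j_m|
\le Ce^{-cN}\sum_{|l|\le2N}\sum_j|\Psi^j_l|^2\le4C(4N+1)e^{-cN}.
\]
The phases that violate \eqref{eq:NR} have measure at most $2(6N+1)e^{-cN}$, and the left
side never exceeds $4$. Integrating over $x$, we find
$|\widehat\nu_m|(I)=O(|m|e^{-c|m|})$.

Next, both pairs $(X,Y)=(V_\theta,T)$ and $(X,Y)=(T,V_x^*)$ satisfy $XY=e(\omega)YX$. If
$g$ is a Laurent polynomial, this relation lets us write $g(W(X,Y))$ as a finite sum
$\sum_{m,l}C_{ml}X^mY^l$, with the same constant $4\times4$ matrices $C_{ml}$ for both
pairs. Hence
\[
[g(\CE(\theta))]_{00}=\sum_mC_{m0}\,e(m\theta),\qquad
[g(\widehat\CE(x))]_{m0}=\sum_lC_{ml}\,e(-lx).
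\]
So $\theta\mapsto\int g\,d\nu_\theta$ is a continuous function whose $m$th Fourier
coefficient is $\int g\,d\widehat\nu_m$. By uniform approximation, the same is true for
every continuous $g$.

If $g$ is continuous and supported in $I$, then these coefficients are absolutely
summable, so the Fourier series equals the function at every $\theta$. Thus the two sides
of \eqref{eq:fourier} are finite measures on $I$ with the same integrals against all such
$g$, and they coincide.
\end{proof}

The next lemma is the classical construction of Bloch waves from dual eigenfunctions;
compare \cite{J99}.

\begin{lemma}\label{lem:bloch}
Let $x$ be good, and let $z\in I$ be an eigenvalue of $\widehat\CE(x)$. Then, for every
$\theta$, all solutions of $\CE(\theta)\Psi=z\Psi$ are bounded.
\end{lemma}

\begin{proof}
Let $(\widehat u,\widehat v)$ be an eigenfunction. It lies in $\ell^1$, and
$\widehat u\ne0$ by \eqref{eq:elim}. The map
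\[
(\mathcal F_\theta h)_n=e(nx)\sum_mh_m\,e(m(\theta+n\omega))
\]
sends $\ell^1$ to $\ell^\infty$, and it satisfies
$\mathcal F_\theta T=V_\theta\mathcal F_\theta$ and
$\mathcal F_\theta V_x^*=T\mathcal F_\theta$. By Lemmas~\ref{lem:elim}
and~\ref{lem:refl}, the bounded sequences
\[
(\mathcal F_\theta\widehat u)_n\qquad\text{and}\qquad
(-1)^n\sigma_1(\mathcal F_{1/2-\theta}\widehat u)_{-n}
\]
both solve \eqref{eq:U} at the phase $\theta$ with the parameters \eqref{eq:direct}.

Each is an absolutely convergent sum of exponentials $e(n\beta)$ whose coefficients are
not all zero. In the first sum $\beta\in x+\omega\Z$, and in the second
$\beta\in\frac12-x+\omega\Z$. These two sets are disjoint in $\T$ because $x$ is good. The
coefficients of such a sum can be recovered by averaging against $e(-n\beta)$, so the two
solutions are linearly independent. By Lemma~\ref{lem:transfer} they span all solutions.
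The component $v$ is then bounded by \eqref{eq:elim}.
\end{proof}

We conclude with the usual criterion for absolute continuity.

\begin{theorem}[{\cite[Corollary 2.4]{GDO}}]\label{thm:bounded}
The spectral measures of a GECMV matrix $\CE$ are absolutely continuous on the set of
$z\in\partial\D$ for which all solutions of $\CE\psi=z\psi$ are bounded.
\end{theorem}

In \cite{GDO} this is stated for $\rho_j>0$, to which the gauge transformation reduces us,
and in terms of bounded Szeg\H{o} transfer matrices. Up to unitary factors, those matrices
propagate the pairs $(\psi_j,(\mathcal M\psi)_j)$, so they are bounded when all solutions
are.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $\theta$, and let $\Delta$ be the set of $z\in I$ for which $\CE(\theta)\Psi=z\Psi$
has an unbounded solution. This is a Borel set, as the transfer matrices are continuous in
$z$. For good $x$, the spectrum of $\widehat\CE(x)$ in $I$ is pure point, and by
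Lemma~\ref{lem:bloch} no eigenvalue lies in $\Delta$. Hence
$1_\Delta(\widehat\CE(x))=0$ for almost every $x$, so $\widehat\nu_m(\Delta)=0$ for all
$m$. Lemma~\ref{lem:fourier} gives $\nu_\theta(\Delta)=0$.

By Theorem~\ref{thm:bounded}, $\nu_\theta$ is absolutely continuous on $I$. This holds for
every $\theta$, and $\tr[1_{(\cdot)}(\CE(\theta))]_{nn}=\nu_{\theta+n\omega}$. So all
spectral measures of $\CE(\theta)$ are absolutely continuous on $I$. Countably many such
arcs cover $I_\ac$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

Put $\eta=N^{-\tau-1}$.

(a) The function $h(y)=\log\max\{|1-\zeta e(y)|,\eta\}$ has total variation at most
$2\log(2/\eta)$. To estimate its mean, translate $y$ so that $\zeta\in[0,1]$. Then
$|1-\zeta e(y)|\ge\|y\|_\T$, and $\int_\T\log|1-\zeta e(y)|\,dy=0$ by Jensen's formula.
Therefore
\[
0\le\int_\T h\le\int_\T\log^+(\eta/\|y\|_\T)\,dy=2\eta .
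\]
The inequalities of Koksma and Erd\H{o}s--Tur\'an \cite[Chapter~2, Theorems~5.1
and~2.5]{KN} together state that, for every integer $H\ge1$,
\[
\Bigl|\sum_{j=0}^{l-1}h(j\omega)-l\int_\T h\Bigr|
\le C\operatorname{Var}(h)\Bigl(\frac lH
+\sum_{r=1}^H\frac1r\Bigl|\sum_{j=0}^{l-1}e(rj\omega)\Bigr|\Bigr).
\]
The geometric sum is at most $\|r\omega\|_\T^{-1}\le Cr^\tau$, so the last bracket is
$O(N/H+H^\tau)$. Taking $H=\lceil N^{1/(\tau+1)}\rceil$, we obtain
$\sum_jh(j\omega)=O(N^{\tau/(\tau+1)}\log N)=o(N)$.

(b) By part (a), $\Pi(y):=\prod_{y'\in Z}\max\{|e(y)-e(y')|,\eta\}=e^{o(N)}$, uniformly in
$y\in\T$. For large $N$, the Diophantine condition gives $|e(y')-e(y'')|>2\eta$ for
distinct points $y',y''$ of one segment. So, given $y_0\in Z$, at most three other points
$y'\in Z$ satisfy $|e(y_0)-e(y')|<\eta$, and each of them satisfies
$|e(y_0)-e(y')|\ge s\eta$. Hence
\[
\prod_{y'\in Z\setminus\{y_0\}}\frac{|e(y)-e(y')|}{|e(y_0)-e(y')|}
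\le\frac{\Pi(y)/\eta}{s^3\,\Pi(y_0)/\eta}=s^{-3}e^{o(N)} .
\]
Now $e(ky)P(y)$ is a polynomial in $e(y)$ of degree less than $\#Z\le4N$, and Lagrange's
formula gives the claim. \qed

\section{The Resonance Condition}\label{app:res}

We construct $\theta$ such that $|\sin2\pi(\theta+m\Phi)|\ge c|m|^{-2\tau^2}$ for all
large $|m|$, while $\CE(\theta)$ has no eigenvalues. Thus, if resonance is defined with
the sine, Theorem~\ref{thm:main}(b) fails whenever $I_\pp$ meets the spectrum.

Choose $0<m_1<m_2<\cdots$ so that $m_{i+1}-m_i$ is a continued fraction denominator of
$\omega$ larger than $e^{im_i}$. Then $\|(m_{i+1}-m_i)\omega\|_\T\le2/m_{i+1}$. So
$m_i\omega$ converges in $\T$, and there is $\theta$ with
\[
\|2\theta-\tfrac12+m_i\omega\|_\T\le4/m_{i+1}\le4e^{-im_i}\qquad\text{for all }i.
\]
By \eqref{eq:model}, $\sup_j|\alpha_{4m_i-2-j}-\alpha_j|\le8\pi e^{-im_i}$. By
\cite[Theorem~2.2]{CF}, a GECMV matrix with real $\alpha_j$ and $\sup_j|\alpha_j|<1$ has
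no eigenvalues if, for each $L>0$, there are infinitely many $r\in\Z$ with
$\sup_j|\alpha_{2r-j}-\alpha_j|<e^{-L|r|}$. This applies with $r=2m_i-1$.

On the other hand, if $|m|$ is large and $m_i\le|m|^{2\tau}<m_{i+1}$, then
$(|m|+m_i)^\tau=o(m_{i+1})$. The Diophantine condition therefore gives
\[
\|2\theta+m\omega\|_\T\ge\|\tfrac12+(m-m_i)\omega\|_\T-\frac4{m_{i+1}}
\ge c_1(|m|+m_i)^{-\tau}-\frac4{m_{i+1}}\ge c|m|^{-2\tau^2}.
\]
It remains to note that $|\sin2\pi(\theta+m\Phi)|\ge\|2\theta+m\omega\|_\T$.

\end{document}
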